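\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\seq[1]{\widetilde{#1}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\tup[1]{\langle #1\rangle}
\newcommand\run[1]{\overset{#1}{\Longrightarrow}}
\newcommand\Gr{\mathcal{G}}
\newcommand\Lang{\mathcal{L}}
\newcommand\WP{\mathrm{WP}}
\newcommand\ord{\mathtt{ord}}
\newcommand\val{\mathit{val}}
\newcommand\ret{\mathit{ret}}
\newcommand\Call{\mathsf{Call}}
\newcommand\Loc{\mathsf{Loc}}
\newcommand\Ret{\mathsf{Ret}}
\newcommand\Te{\mathsf{e}}
\newcommand\Rd{\mathsf{r}}
\newcommand\Se{\mathsf{s}}
\newcommand\eps{\varepsilon}

\title{On Deterministic Higher-Order Word Problems\\ vs Virtually Free Groups}
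\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the finitely generated groups whose word problem is accepted by a
deterministic higher-order pushdown automaton. We show that at every order,
and even with collapse, they are exactly the virtually free groups. This
settles the deterministic case of a question on nested stack automata, which
Gilman and Shapiro had answered for accessible groups and automata with
limited erasing. Determinism can be weakened to history-determinism, but from
order 3 on it cannot be dropped. The proof uses an order-decreasing
translation of higher-order grammars. We also give applications to recursion
schemes.
\end{abstract}

\section{Introduction}

This paper asks whether a higher-order stack helps a deterministic machine to
compute in a group. The \emph{word problem} of a finitely generated group is
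the set of words over its generators that represent the identity. By the
theorem of Muller and Schupp~\cite{MS}, completed by Dunwoody~\cite{Dun85}, it
is context-free just if the group is \emph{virtually free}, that is, has a
free subgroup of finite index. A deterministic pushdown automaton then
suffices. A long-standing question is whether nested stack automata, which
accept the indexed (or order-2) languages, solve the word problem of any other
group~\cite{GS,GKS}.

Gilman and Shapiro~\cite{GS} proved in 1998 that they do not, under three
assumptions. The automaton is deterministic. It has \emph{limited erasing}: it
erases boundedly many memory symbols between two input letters. And the group
is \emph{accessible}: it cannot be split over finite subgroups indefinitely.
Inaccessible groups exist~\cite{Dun93}. In the context-free case they are
excluded by first obtaining a finite presentation, and Gilman and Shapiro
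point out that this step seems much harder for nested stack automata.

We settle the deterministic case, with no assumption on erasing or on the
group, and we do so at all orders: \emph{if a deterministic collapsible
pushdown automaton of any order accepts the word problem of a group, then the
group is virtually free.} The same holds for history-deterministic automata,
whose choices can be resolved, not necessarily computably, from the input read
so far. Some restriction on nondeterminism is necessary, because the word
problem of $\mathbb{Z}^2$ has a nondeterministic grammar of
order~3~\cite{Sal}. We do not settle the question for unrestricted
nondeterminism at order~2.

Our method comes from the translation of Asada, Katsura and
Kobayashi~\cite{AKK} from order-$(n+1)$ may-reachability to order-$n$
reachability games. They lower the order by replacing a procedure with
descriptions of how it reaches each of its continuations. The price is a
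conjunction at every call. We show that for word problems the conjunction can
be avoided. After passing to a suitable subgroup, every call is of one of two
kinds. Either it moves only a bounded distance in the Cayley graph, and a
finite automaton can replace it. Or it can occur at only one vertex, and then
its continuations can be recomputed instead of being passed. Repeating the
translation brings the order down to~1, where the Muller--Schupp theorem
applies.

Section~\ref{sec:pre} fixes the definitions, states the main theorem, and
reduces it to two results. Section~\ref{sec:geo} proves the first, which
supplies the subgroup. Section~\ref{sec:tr} proves the second, by defining the
translation and showing its correctness. Section~\ref{sec:app} gives
applications, Section~\ref{sec:rel} compares our work with earlier results,
and Section~\ref{sec:conc} concludes.

\section{Higher-Order Grammars and Word Problems}
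\label{sec:pre}

We first recall higher-order word grammars and their connection with automata.
We then state the main theorem.

\subsection{Syntax}

\emph{Types} and their \emph{orders} are given by:
\[
\kappa ::= o\mid \kappa\to\kappa' \qquad \ord(o)=0\qquad
\ord(\kappa\to\kappa')=\max(\ord(\kappa)+1,\ord(\kappa')).
\]
Thus the types of order 1 are those of the form $o^m\to o$ with $m\ge1$. Fix a
finite alphabet $\Sigma$. The \emph{terminals} are $a:o\to o$ for $a\in\Sigma$,
and $\Te:o$. A \emph{term} is a well-typed expression $h\,t_1\cdots t_l$, where
the \emph{head} $h$ is a variable, a terminal or a nonterminal, and the
\emph{arguments} $t_i$ are terms. We write $\seq t$ for a sequence.

A \emph{grammar} $\Gr$ has finitely many typed nonterminals, a start symbol
$S:o$, and finitely many rules $F\,\seq x\to t$. Both sides of a rule have type
$o$, and the variables of $t$ are among $\seq x$. A nonterminal may have any
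number of rules. The order of $\Gr$ is the largest order of a nonterminal. We
do not assume safety.

\subsection{Semantics}

A \emph{configuration} is a closed term of type $o$. There are silent steps
$F\,\seq N\longrightarrow[\seq N/\seq x]t$, one for each rule, and reading
steps $a\,M\overset{a}{\longrightarrow}M$. We write $M\run{w}M'$ for a sequence
of steps that reads $w$. We put $\Lang(M)=\{w\mid M\run{w}\Te\}$ and
$\Lang(\Gr)=\Lang(S)$.

In proofs we also allow a language $Z\subseteq(\Sigma\cup\{\bullet\})^*$, where
$\bullet$ is a new letter, as a constant of type $o$. It has no steps, and
$\Lang(M)$ also contains $wZ$ whenever $M\run{w}Z$. We write $\Omega$ for the
constant $\emptyset$.

For a closed term $K:o^m\to o$ and fresh variables $\seq y$, put
\[
K_0=\Lang(K\,\Omega\cdots\Omega),\qquad
K_j=\{w\mid K\,\seq y\run{w}y_j\}\quad(1\le j\le m).
\]
A run of $K\,\seq P$ is an instance of a run of $K\,\seq y$ until some $y_j$
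comes to the head. Hence
\begin{equation}\label{eq:dec}
\Lang(K\,\seq P)=K_0\cup\bigcup_{j=1}^m K_j\,\Lang(P_j).
\end{equation}

We also use the usual finite models. Let $\mu$ be a homomorphism from
$(\Sigma\cup\{\bullet\})^*$ to a finite monoid. Let $D_o$ be the powerset of the
monoid, and let $D_{\kappa\to\kappa'}$ be the set of monotone maps
$D_\kappa\to D_{\kappa'}$, ordered pointwise. Put
$\sem{\Te}=\{\mu(\eps)\}$, $\sem{a}(d)=\mu(a)d$ and $\sem{Z}=\mu(Z)$. Interpret
the nonterminals by the least solution of their rules, taking the join of
alternative rules. The following adequacy property is standard (see, e.g.,
\cite{KS,SW}).

\begin{fact}\label{fact:model}
$\sem{M}=\mu(\Lang(M))$ for every configuration $M$.
\end{fact}

\subsection{Relationship with Automata}
\label{sec:aut}

A grammar $\Gr$ is \emph{history-deterministic} if one can choose a
configuration $M_w$ for each prefix $w$ of a word of $\Lang(\Gr)$ so that
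\[
M_\eps=S,\qquad M_w\run{a}M_{wa}\text{ whenever $M_{wa}$ is defined},\qquad
M_w\run{\eps}\Te\text{ for all }w\in\Lang(\Gr).
\]

Hague et al.~\cite{HMOS} proved that order-$n$ collapsible pushdown automata
and order-$n$ recursion schemes generate the same trees. We use these automata
only through that theorem. Given a word acceptor, apply the theorem to its tree
of computations, whose nodes record choices, letters read, acceptance and dead
ends. Then read the choice nodes as nondeterminism and the dead ends as a
nonterminal without rules. The result is an order-$n$ grammar with the same
computations as the automaton, up to silent steps. If the automaton is
deterministic, the grammar is history-deterministic: take for $M_w$ the
configuration reached just after reading $w$. Silent moves are unrestricted.

\begin{example}\label{ex:nsa}
Nested stack automata, as defined in~\cite{GS}, can be encoded directly. The
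memory is a labelled tree with a pointer on the path from the root to the
newest vertex. The pointer may move to the parent or to the newest child. The
automaton may also add a child and move to it, or delete the current leaf and
move to its parent.

We use nonterminals $N_{q,y,b}\,\seq p\,\seq u\,\seq z$. Here $q$ is the state,
$y$ is the current label ($\eps$ at the root), and
$b\in\{\mathit{leaf},\mathit{inner}\}$. Each parameter list is indexed by the
states $s$. The $p_s$ have order 1, and the $u_s$ and $z_s$ have type $o$. A
move from $q$ to $q'$ that is enabled by $y,b$ and reads $a$ gives the rule
$N_{q,y,b}\,\seq p\,\seq u\,\seq z\to a\,t$, with $a$ omitted for a silent move
and $t$ as follows:
\[
\begin{array}{ll}
\text{no operation:}& N_{q',y,b}\,\seq p\,\seq u\,\seq z\\
\text{move to the parent:}& p_{q'}\,(N_{s,y,b}\,\seq p\,\seq u\,\seq z)_s\\
\text{move to the child:}& z_{q'}\\
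\text{add a child labelled $x$:}&
N_{q',x,\mathit{leaf}}\,(N_{s,y,\mathit{inner}}\,\seq p\,\seq u)_s\,
(N_{s,y,b}\,\seq p\,\seq u\,\seq z)_s\,\seq z\\
\text{delete the leaf:}& u_{q'}.
\end{array}
\]
For final $q$ we add
$N_{q,\eps,\mathit{leaf}}\,\seq p\,\seq u\,\seq z\to\Te$. The start rule passes
dummy arguments. When the pointer returns to a vertex from its parent, the
memory is as it was on leaving. When a leaf is deleted, the memory is as it was
before the leaf was added. So this order-2 grammar imitates the automaton step
by step, and it is history-deterministic if the automaton is deterministic.
\qed
\end{example}

\subsection{Main Theorem}

From now on $\Sigma$ is closed under formal inverses, and $\pi:\Sigma^*\to G$ is
a homomorphism onto a group that respects them. The word problem is
$\WP=\pi^{-1}(1)$.

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{enumerate}
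\item[(i)] $G$ is virtually free.
\item[(ii)] $\WP$ is accepted by a deterministic collapsible pushdown automaton
of some order.
\item[(iii)] $\WP$ is generated by a history-deterministic grammar of some
order.
\end{enumerate}
\end{theorem}

To state the two ingredients we need some terminology. The Cayley graph
$\Gamma$ has the vertex set $G$ and the edges
$v\overset{a}{\to}v\pi(a)$. A \emph{subgraph} will always be connected, contain
$1$, and contain the inverse of each of its edges. We may view it as an
undirected graph of degree at most $|\Sigma|$.

Let $\Lambda$ be a subgraph. A \emph{$\Lambda$-simulation} is a set of pairs
$(M,v)$ of a configuration and a vertex of $\Lambda$ such that each pair
satisfies:
\begin{itemize}
\item for every edge $v\overset{a}{\to}v'$ of $\Lambda$, the set contains a pair
$(M',v')$ with $M\run{a}M'$;
\item if $v=1$, then $M\run{\eps}\Te$.
\end{itemize}
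We say that $M$ \emph{follows $\Lambda$ from $v$} if $(M,v)$ lies in some
$\Lambda$-simulation. Then $\Lang(M)$ contains the label of every path in
$\Lambda$ from $v$ to $1$. A grammar $\Gr$ \emph{tracks} $\Lambda$ if
$\Lang(\Gr)\subseteq\WP$ and $S$ follows $\Lambda$ from~$1$.

We call $\Lambda$ \emph{large} if some finitely generated subgroup $J\le G$
that is not virtually free preserves $\Lambda$ under left multiplication, with
finitely many orbits of vertices. A subgraph $\Lambda'\subseteq\Lambda$ is
\emph{$(k,\rho)$-solid} in $\Lambda$ if the following holds.
\begin{quote}
Let $X$ be a set of at most $k$ vertices of $\Lambda$, each at
$\Lambda$-distance more than $\rho$ from $1$. Let $Y$ be a connected set of
vertices of $\Lambda'$ such that every path in $\Lambda$ from $Y$ to $1$ meets
$X$. Then $|Y|\le\rho$.
\end{quote}

\begin{theorem}\label{th:geo}
For every large $\Lambda$ and every $k$, there are a number $\rho$ and a large
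$\Lambda'$ that is $(k,\rho)$-solid in $\Lambda$.
\end{theorem}

\begin{theorem}\label{th:tr}
For every grammar $\Gr$ of order $n+1\ge2$ there is a number $k$ with the
following property. If $\Gr$ tracks $\Lambda$, and $\Lambda'$ is
$(k,\rho)$-solid in $\Lambda$ for some $\rho$, then some grammar $\Gr^\flat$ of
order at most $n$ tracks $\Lambda'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implication (i)$\Rightarrow$(ii) holds at order 1~\cite{MS}, and
(ii)$\Rightarrow$(iii) was shown in Section~\ref{sec:aut}.

Assume (iii). Every word is a prefix of a word in $\WP$, so the pairs
$(M_w,\pi(w))$ form a $\Gamma$-simulation. Thus the grammar tracks $\Gamma$.
Suppose that $G$ is not virtually free, so that $\Gamma$ is large. Applying
Theorems~\ref{th:geo} and~\ref{th:tr} repeatedly, we obtain a grammar of order
at most 1 that tracks a large $\Lambda$. Its language $L$ is
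context-free~\cite{Damm}.

Let $J$ witness that $\Lambda$ is large. For each member $s$ of a finite
symmetric generating set of $J$, let $\eta(s)$ be the label of a path in
$\Lambda$ from $1$ to $s$, and extend $\eta$ to a homomorphism. Since $J$
preserves $\Lambda$, each $\eta(w)$ labels a path in $\Lambda$ from $1$ to the
value of $w$. Hence the word problem of $J$ is $\eta^{-1}(L)$, which is
context-free. So $J$ is virtually free~\cite{MS,Dun85}, a contradiction.
\end{proof}

\section{From Large Subgraphs to Solid Subgraphs}
\label{sec:geo}

In this section we prove Theorem~\ref{th:geo}. Since $k$ is fixed, we need to
split the group only along cuts of bounded size. This is why accessibility
plays no role.

For a set $A$ of vertices of a connected graph, let $\delta A$ be the set of
edges with exactly one endpoint in $A$. We call $A$ an \emph{$m$-cut} if
$|\delta A|\le m$. It is \emph{tight} if $A$ and its complement are both
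nonempty and connected. We use three known results.

\begin{fact}[{\cite[Proposition~4.1]{TW}}]\label{fact:fin}
For each edge and each $m$, only finitely many tight $m$-cuts $A$ have that edge
in $\delta A$.
\end{fact}

\begin{fact}[{\cite[Theorem~II.2.20]{DD}; see also \cite{TW}}]\label{fact:tree}
Let a group $J$ act on a connected graph, and let $m\ge1$. There is a
$J$-invariant set $\mathcal E$ of tight $m$-cuts such that every $m$-cut is a
finite Boolean combination of members of $\mathcal E$. Moreover, $\mathcal E$ is
the set of oriented edges of a tree on which $J$ acts. Reversing an edge
corresponds to complementing the cut, and edges that point into disjoint
half-trees are disjoint cuts.
\end{fact}

\begin{fact}[\cite{DD,KPS}]\label{fact:bs}
Let a finitely generated group act on a tree with finitely many orbits of edges
and finite edge stabilizers. Then the vertex stabilizers are finitely
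generated. If they are all virtually free, so is the group.
\end{fact}

The following lemma provides the subgroup.

\begin{lemma}\label{lem:sub}
Let $J$ witness that $\Lambda$ is large, and let $m\ge1$. There is a finitely
generated subgroup $J'\le J$, not virtually free, such that every $m$-cut of
$\Lambda$ meets $J'$ in a finite or cofinite subset.
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:tree} to $\Lambda$. By Fact~\ref{fact:fin}, $\mathcal E$
has finitely many $J$-orbits. The stabilizer of $A\in\mathcal E$ acts freely on
the finite nonempty set of endpoints of $\delta A$, so it is finite. By
Fact~\ref{fact:bs}, some vertex $p$ of the tree has a finitely generated
stabilizer $J'$ that is not virtually free.

Let $A\in\mathcal E$ point away from $p$. Its $J'$-translates point away from
$p$ and lie at the same distance from $p$. So any two of them are equal or
disjoint as cuts. Therefore $A\cap J'=\{g\in J'\mid 1\in g^{-1}A\}$ is contained
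in one coset of the stabilizer of $A$, and is finite. Thus every member of
$\mathcal E$ meets $J'$ in a finite or cofinite subset, and so does every finite
Boolean combination.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geo}]
We may assume $k\ge1$. Put $m=k|\Sigma|$ and take $J'$ from
Lemma~\ref{lem:sub}. Join $1$ to each of finitely many generators of $J'$ by a
path in $\Lambda$. The union $\Lambda'$ of the $J'$-translates of these paths is
a large subgraph.

Every vertex of $\Lambda'$ is within a bounded distance of $J'$. Hence every
$m$-cut of $\Lambda$ has a side that contains only finitely many vertices of
$\Lambda'$. By Fact~\ref{fact:fin}, the tight $m$-cuts $A$ for which $\delta A$
contains an edge of $\Lambda'$ form finitely many $J'$-orbits. So there is a
number $\rho\ge1$ such that each of them has a side with at most $\rho$ vertices
of $\Lambda'$.

Let $X$ and $Y\ne\emptyset$ be as in the definition of solidity. Let $V$ be the
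component of $1$ in $\Lambda-X$. Then $Y$ is disjoint from $V$, so it lies in a
component $A$ of $\Lambda-V$. The complement of $A$ is connected, since every
other component of $\Lambda-V$ is adjacent to $V$. Each edge of $\delta A$ has
its endpoint in $A$ inside $X$. Thus $A$ is a tight $m$-cut. Moreover,
$\delta A$ contains an edge of $\Lambda'$, because $\Lambda'$ connects $1$
to~$Y$.

If at most $\rho$ vertices of $\Lambda'$ were outside $A$, a shortest path in
$\Lambda'$ from $1$ to $A$ would have length at most $\rho$ and end in $X$. This
is excluded. Hence $A$ contains at most $\rho$ vertices of $\Lambda'$, and
$|Y|\le\rho$.
\end{proof}

\section{From Order-$(n+1)$ Grammars to Order-$n$ Grammars}
\label{sec:tr}

In this section we prove Theorem~\ref{th:tr}. Section~\ref{sec:int} explains
the idea, Section~\ref{sec:gen} defines the translation, and
Section~\ref{sec:cor} proves its correctness.

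\subsection{Intuitions for the Order-2 Case}
\label{sec:int}

At order 2, the arguments are continuations $P:o$ and procedures
$K:o^m\to o$. We want to turn procedures into terms of type $o$. The
translation of~\cite{AKK} does this by a decomposition like~\eqref{eq:dec},
expressing ``$K_j$ and then $P_j$'' by a conjunction. A word grammar has no
conjunction, so we treat a call $K\,\seq P$ in one of two other ways.

Suppose first that $K_0=\emptyset$. A continuation that accepts some word can be
entered at only one vertex of $\Gamma$. While $K$ runs, the input may turn back
to $1$ along any path, and $K$ must then return. So the at most $m$ vertices of
the continuations separate the current vertex from $1$. If they are all far from
$1$, solidity confines the call to a ball of bounded radius, and a finite
automaton can replace it.

Otherwise the call is \emph{anchored}: $K$ can accept by itself, or through a
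continuation at a known vertex near $1$. Its position is then determined. For
example, consider:
\[
S\to H\,C\qquad H\,x\to a\,(x\,P)\qquad H\,x\to b\,(x\,P')\qquad
C\,y\to c\,\Te\qquad C\,y\to d\,y.
\]
Since $ac$ and $bc$ are accepted, $\pi(a)=\pi(b)$. So $C$ may return to either
$P$ or $P'$, whichever of them it was given. We can therefore pass the term
$C\,\Ret$ of type $o$ instead of $C$, where $\Ret\to P$ and $\Ret\to P'$.

In general the continuations are built at run time. To find them, $\Ret$ marks
the procedure and silently reruns the configuration in which it was created,
until a marked call appears. The marks must then be forgotten. For this we pass
each argument both with and without its marks. These two versions play the
roles of the components $\varphi_*$ and $\varphi_0$ of~\cite{AKK}.

\subsection{Translation for the General Case}
\label{sec:gen}

We assume that the input grammar $\Gr$ has the following form.
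\begin{enumerate}
\item[(I)] Each argument of order 1 in a right-hand side is a variable or a term
$C\,\seq x$. Here $\seq x$ lists all the parameters of the rule, and the
nonterminal $C$ has no other occurrence in right-hand sides. We write $t_C$ for
the right-hand side that contains $C$.
\item[(II)] Variables of order 1 are applied only in the rules
$\Call_m\,x\,y_1\cdots y_m\to x\,y_1\cdots y_m$, and $\Call_m$ has no other
rule.
\end{enumerate}
For (I), replace each non-variable argument $u$ of order 1 by a fresh
$C\,\seq x$, add the rule $C\,\seq x\,\seq y\to u\,\seq y$, and continue inside
$u$. For (II), insert $\Call_m$. These changes only insert forced silent steps,
and they keep the order $n+1\ge2$. Let $k\ge1$ bound the indices $m$ of the
$\Call_m$, which we omit from now on.

Let $\rho$ be given, and let $B\subseteq G$ be the set of values of words of
length at most $\rho+2$. For $g\in B$, let $R_g$ be the set of words with value
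$g$ all of whose prefixes have values in $B$. Put $R=\bigcup_{g\in B}R_g$. These
languages are regular. Choose $\mu$ so that it recognizes $\Sigma^*\bullet$ and
all $R_g$ and $R_g\bullet$, that is, so that each of them is the preimage of its
image.

For $m\le k$, subsets $U_1,\ldots,U_m\subseteq B$ and $g\in B$, add to $\Gr$ the
following rules, which are not reachable from $S$:
\[
\Loc_{\seq U,g}\,\seq y\to a\,(\Loc_{\seq U,g\pi(a)}\,\seq y)
\quad\text{if }g\pi(a)\in B,
\qquad\qquad
\Loc_{\seq U,g}\,\seq y\to y_j\quad\text{if }g\in U_j.
\]

For $f\in D_{o^m\to o}$, let $f_0=f\,\emptyset\cdots\emptyset$. For
$1\le j\le m$, define $f_j$ in the same way but with $\{\mu(\bullet)\}$ as the
$j$-th argument. We use the following notions, which are all monotone in $f$ and
$\seq d\in D_o^m$.
\begin{itemize}
\item The exit $j$ is \emph{open} in $f$ if $f_j$ meets $\mu(\Sigma^*\bullet)$.
\item $U_j(f)$ is the set of $g\in B$ such that $f_j$ meets $\mu(R_g\bullet)$.
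\item $(f,\seq d)$ is \emph{anchored} if $f_0\ne\emptyset$, or if $d_j$ meets
$\mu(R)$ for some open $j$.
\end{itemize}
Let $f=\sem K$, where all constants in $K$ are subsets of $\Sigma^*$. By
\eqref{eq:dec} and Fact~\ref{fact:model}, we have $f_0=\mu(K_0)$ and
$f_j=\mu(K_0\cup K_j\bullet)$. Hence
\begin{equation}\label{eq:test}
j\text{ is open}\iff K_j\ne\emptyset,\qquad
g\in U_j(f)\iff K_j\cap R_g\ne\emptyset.
\end{equation}

We define the translation in two stages: first a machine, and then a grammar
that implements it.

\paragraph{The machine.}
For each $C$ as in (I), with $C\,\seq x:o^m\to o$, and each \emph{mark}
$(\seq d,j)\in D_o^m\times\{1,\ldots,m\}$, we add two symbols. One is a marked
copy $C^{\seq d,j}$ of $C$. The other is $\Ret_{C,\seq d,j}$, which takes the
parameters $\seq x$ and has result type $o$. We declare their values to be
\[
\sem{C^{\seq d,j}}=\sem C,\qquad \sem{\Ret_{C,\seq d,j}\,\seq N}=d_j.
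\]
We write $|M|$ for $M$ with every marked copy of a symbol $C$ replaced by $C$.

A \emph{closure} is an argument $K$ of the form $C\,\seq N$, where $C$ may be
marked. All closed arguments of order 1 that arise below are closures. For such
a $K$ we put
\[
\ret_j(K,\seq d)=\Ret_{C,\seq d,j}\,\seq N,\qquad
K{\downarrow}\seq d=C\,\seq N\;\ret_1(K,\seq d)\cdots\ret_m(K,\seq d),
\]
where the head of $K{\downarrow}\seq d$ is unmarked. We call $\ret_j(K,\seq d)$
a \emph{return term}. The \emph{site} of $K$, and of its return terms, is
$[\seq N/\seq x]t_C$.

A state of the machine is $\nu:M$, where $M$ is a closed term of type $o$ and
the \emph{mode} $\nu$ is $\Rd$ (read) or $\Se$ (search). The machine starts at
$\Rd:S$ and accepts at $\Rd:\Te$. Its steps are given in Figure~\ref{fig:m}.
Only \textsc{Read} reads a letter. Terms in read mode carry no marks.

\begin{figure}[t]
\[
\begin{array}{lrcll}
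\textsc{Rule}&\nu:F\,\seq N&\longrightarrow&\nu:[\seq N/\seq x]t
 &\text{for a rule $F\,\seq x\to t$, $F\ne\Call$}\\[2pt]
\textsc{Read}&\Rd:a\,M&\overset{a}{\longrightarrow}&\Rd:M\\[2pt]
\textsc{Pass}&\Se:a\,M&\longrightarrow&\Se:M\\[2pt]
\textsc{Local}&\nu:\Call\,K\,\seq P&\longrightarrow
 &\nu:\Loc_{\seq U(f),1}\,\seq P\\[2pt]
\textsc{Jump}&\nu:\Call\,K\,\seq P&\longrightarrow&\nu:K{\downarrow}\seq d
 &\text{if $(f,\seq d)$ is anchored}\\[2pt]
\textsc{Start}&\Rd:\Ret_{C,\seq d,j}\,\seq N&\longrightarrow
 &\Se:[\seq N/\seq x]([C^{\seq d,j}/C]t_C)\\[2pt]
\textsc{Skip}&\Se:\Call\,K\,\seq P&\longrightarrow&\Se:P_j
 &\text{if $j$ is open in $f$}\\[2pt]
\textsc{Hit}&\Se:\Call\,K\,\seq P&\longrightarrow&\Rd:|P_j|
 &\text{if $K$ has the mark $(\seq d,j)$}
\end{array}
\]
\caption{The machine. In the steps for $\Call\,K\,\seq P$, $f=\sem K$ and
$\seq d=\sem{\seq P}$.}
\label{fig:m}
\end{figure}

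\paragraph{The grammar.}
The machine never applies a closure $K$ to the arguments of a call. It uses only
the finitely many terms $K{\downarrow}\seq d$, which have type $o$. This is what
lowers the order.

The \emph{tag} $[N]$ of a term is its value $\sem N$, together with its mark (if
any) when $N$ is a closure. For $\kappa=\kappa_1\to\cdots\to\kappa_l\to o$, let
$I_\kappa$ be the finite set of tuples of tags for $\kappa_1,\ldots,\kappa_l$.
Define
\[
\kappa^\flat=
\begin{cases}
o&\text{if }\ord(\kappa)\le1,\\
\tup{\kappa_1}\to\cdots\to\tup{\kappa_l}\to o&\text{otherwise},
\end{cases}
\]
where $\tup\kappa$ is a list of $3|I_\kappa|$ copies of $\kappa^\flat$. For each
unmarked symbol $h:\kappa$ of the machine, each mode $\nu$ and each
$i\in I_\kappa$, the grammar $\Gr^\flat$ has a nonterminal
$h^\nu_i:\tup{\kappa_1}\to\cdots\to\tup{\kappa_l}\to o$. We omit $i$ when it is
the empty tuple.

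To translate open terms, give each variable $x$ a twin $x^\circ$, and put
$|x|=|x^\circ|=x^\circ$. Fix a tag for each $x$, and give $x^\circ$ the same tag
without its mark. Then every term has a tag. For $t:\kappa$ and
$i\in I_\kappa$, we define $t^\nu_i:\kappa^\flat$ and a list
$\tup t:\tup\kappa$. In read mode we first replace $t$ by $|t|$. Then:
\begin{align*}
(h\,t_1\cdots t_l)^\nu_i&=h^\nu_{[t_1]\cdots[t_l]\,i}\,\tup{t_1}\cdots\tup{t_l}
 &&\text{if the term is not a closure},\\
K^\nu_{\seq d}&=(K{\downarrow}\seq d)^\nu&&\text{if $K$ is a closure},\\
\tup t&=\bigl(t^\Rd_i,\ |t|^\Se_i,\ t^\Se_i\bigr)_{i\in I_\kappa}.
\end{align*}
If $h$ is a variable, the symbols $h^\nu_i$ are variables of $\Gr^\flat$. The
recursion is well founded, since the second clause needs only the lists
$\tup{t'}$ for the arguments $t'$ of $K$.

The start symbol of $\Gr^\flat$ is $S^\Rd$. The side conditions in
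Figure~\ref{fig:m} depend only on the tags of the arguments. For each tuple $i$
of tags that satisfies the side condition, each step other than \textsc{Jump}
and \textsc{Read} has the form $\nu:h\,\seq x\longrightarrow\nu':t$. It gives
the rule
\[
h^\nu_i\,\tup{\seq x}\to t^{\nu'}.
\]
For \textsc{Jump}, \textsc{Read} and acceptance we have, respectively,
\[
\Call^\nu_i\,\tup x\,\tup{\seq y}\to x^\nu_{\seq d},\qquad
a^\Rd_i\,\tup y\to a\,y^\Rd,\qquad \Te^\Rd\to\Te.
\]
In the first rule, $i$ consists of a tag with value $f$ followed by $\seq d$,
and $(f,\seq d)$ must be anchored.

\subsection{Correctness}
\label{sec:cor}

Assume that $\Gr$ tracks $\Lambda$ and that $\Lambda'$ is $(k,\rho)$-solid in
$\Lambda$. We first reduce Theorem~\ref{th:tr} to a statement about the machine.
We then show that the machine accepts only words of $\WP$, and finally that it
follows $\Lambda'$.

\subsubsection{Reduction to the Machine}

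\begin{lemma}\label{lem:impl}
$\Gr^\flat$ has order at most $n$ and generates the language of the machine. If
the state $\Rd:S$ follows $\Lambda'$ from $1$, then so does the configuration
$S^\Rd$.
\end{lemma}
\begin{proof}
By induction, $\ord(\kappa^\flat)=\max(0,\ord(\kappa)-1)$. The parameters of
machine symbols have order at most $n$. So those of the new nonterminals have
order at most $n-1$.

For closed terms $\seq N$ with the tags assigned to $\seq x$, we have
\[
\bigl([\seq N/\seq x,\ |\seq N|/\seq x^\circ]t\bigr)^\nu_i
=[\tup{\seq N}/\tup{\seq x}]\,t^\nu_i.
\]
This follows by induction on $t$, since the substitution preserves tags and
commutes with $|\cdot|$. The only case that needs comment is $t=x\,\seq t$ (or
$x^\circ\,\seq t$) with $\seq t$ nonempty. Then $x$ has order at least 2, so the
term $h\,\seq Q$ substituted for it is not a closure. Both sides equal
$h^\nu_{[\seq Q][\seq t']i}\tup{\seq Q}\tup{\seq t'}$, where $\seq t'$ is the
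instance of $\seq t$.

Hence the rules applicable to $M^\nu$ lead exactly to the translations of the
successors of $\nu:M$. A \textsc{Read} step is implemented by a silent step and
a reading step. Also, $\Te$ is reached exactly through $\Te^\Rd$. Both remaining
claims follow.
\end{proof}

\subsubsection{Soundness}

We interpret a return term by the largest language that is safe for its exit.
For a machine term $N$, let $\hat N$ be obtained by dropping marks and replacing
each outermost return term $\ret_j(K,\seq d)$ by the constant $Z_j(K,\seq d)$,
where
\begin{align*}
A(K,\seq d)&=\pi(\hat K_0)\cup
\{\pi(c)g\mid 1\le j\le m,\ c\in\hat K_j,\ g\in B,\
d_j\cap\mu(R_g)\ne\emptyset\},\\
Z_j(K,\seq d)&=\{w\in\Sigma^*\mid \pi(cw)=\alpha
\text{ for all $c\in\hat K_j$ and $\alpha\in A(K,\seq d)$}\}.
\end{align*}
This is a recursion on terms, since $\hat K$ is built from the arguments of the
return term.

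For $M$ of type $o$, put $\val(M)=\pi(\Lang(\hat M))$. We call $M$
\emph{coherent} if $\val(M)$ has at most one element. We call it
\emph{well formed} if
\begin{enumerate}
\item[(W1)] every closure and every return term in $M$ has a coherent site, and
\item[(W2)] every return term $\ret_j(K,\seq d)$ in $M$ satisfies
$d_j\subseteq\mu(Z_j(K,\seq d))$.
\end{enumerate}
By (W2) and monotonicity, $\sem N\le\sem{\hat N}$ for every subterm $N$ of a
well-formed term.

\begin{lemma}\label{lem:call}
Let $M=\Call\,K\,\seq P$ be well formed and coherent, and let
$\seq d=\sem{\seq P}$.
\begin{enumerate}
\item[(i)] $\Lang(\hat P_j)\subseteq Z_j(K,\seq d)$ for every $j$.
\item[(ii)] If $(\sem K,\seq d)$ is anchored, then
$\val(K{\downarrow}\seq d)\subseteq\val(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $d_j\subseteq\mu(\Lang(\hat P_j))$. So if $d_j$ meets $\mu(R_g)$, then
$\Lang(\hat P_j)$ contains a word with value $g$. By \eqref{eq:dec}, $\val(M)$
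therefore contains both $A(K,\seq d)$ and $\pi(\hat K_j\Lang(\hat P_j))$.
Coherence gives (i).

In (ii), $(\sem{\hat K},\seq d)$ is also anchored. So $A(K,\seq d)$ is nonempty
by \eqref{eq:test}, and $A(K,\seq d)=\val(M)=\{\alpha\}$ for some $\alpha$. Every
word in $\hat K_0$ or in $\hat K_jZ_j(K,\seq d)$ has value $\alpha$. Now apply
\eqref{eq:dec} to the interpretation of $K{\downarrow}\seq d$.
\end{proof}

\begin{lemma}\label{lem:sound}
The machine accepts only words of $\WP$.
\end{lemma}
\begin{proof}
We show that every state $\nu:M$ reached by reading $w$ satisfies the following.
\begin{itemize}
\item $M$ is well formed and coherent.
\item If $\nu=\Rd$, then $\val(M)\subseteq\{\pi(w)^{-1}\}$.
\item If $\nu=\Se$, let $\ret_j(K,\seq d)$ be the source of the last
\textsc{Start} step. Then $\pi(Z_j(K,\seq d))\subseteq\{\pi(w)^{-1}\}$, and every
marked closure in $M$ is a copy of $K$ with the mark $(\seq d,j)$.
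\end{itemize}
This holds initially, because $\Lang(\Gr)\subseteq\WP$. At $\Rd:\Te$ it gives
$\pi(w)=1$. Consider a step from $M$ to $M'$. Marks are created only by
\textsc{Start}, closures only by \textsc{Rule} and \textsc{Start}, and return
terms only by \textsc{Jump}.
\begin{itemize}
\item Case \textsc{Rule}: The step $\hat M\longrightarrow\hat M'$ is a step of
$\Gr$, so $\val(M')\subseteq\val(M)$. The site of each new closure is $M'$,
which is coherent.
\item Cases \textsc{Read} and \textsc{Pass}: We have $\val(M)=\pi(a)\val(M')$.
\item Case \textsc{Local}: By \eqref{eq:test} and monotonicity,
$U_j(f)\subseteq\pi(\hat K_j)$. Hence
$\val(M')\subseteq\bigcup_jU_j(f)\,\val(P_j)\subseteq\val(M)$.
\item Case \textsc{Jump}: Lemma~\ref{lem:call}(ii) gives
$\val(M')\subseteq\val(M)$. The new return terms have the same site as $K$. They
satisfy (W2) by Lemma~\ref{lem:call}(i).
\item Case \textsc{Start}: Up to its mark, $M'$ is the site of $M$, which is
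coherent by (W1). It is also the site of each new closure. Finally,
$\val(M)=\pi(Z_j(K,\seq d))$.
\item Case \textsc{Skip}: There is a word $c\in\hat K_j$, and
$\pi(c)\val(P_j)\subseteq\val(M)$. So $P_j$ is coherent.
\item Case \textsc{Hit}: The called closure and its mark are those of the last
\textsc{Start} step. By Lemma~\ref{lem:call}(i),
$\val(P_j)\subseteq\pi(Z_j(K,\seq d))\subseteq\{\pi(w)^{-1}\}$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Following the Solid Subgraph}

Call a configuration $M$ of $\Gr$, possibly containing $\Omega$,
\emph{good at $v$} if it follows $\Lambda$ from $v$. Call it
\emph{sound at $v$} if $\pi(\Lang(M))\subseteq\{v^{-1}\}$. Soundness is
preserved by steps, with $v$ updated by the letters read. If $M\run{\eps}M'$ and
$M'$ is good at $v$, then so is $M$. Hence, when a good configuration follows an
edge, we may take the configuration immediately after the reading step to be
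good.

We first show that calls that are not anchored stay local. This is the only
place where solidity is used.

\begin{lemma}\label{lem:loc}
Let $K\,\seq P$, with at most $k$ arguments $\seq P$, be sound at $v_0$, and
suppose that $(\sem K,\sem{\seq P})$ is not anchored. Let $a_1\cdots a_l$ label a
path $v_0,\ldots,v_l$ in $\Lambda'$. Suppose that
\[
K\,\seq y\run{a_1}t_1\run{a_2}\cdots\run{a_l}t_l,
\]
where each $[\seq P/\seq y]t_i$ is good at $v_i$. Then $a_1\cdots a_l\in R$.
\end{lemma}
\begin{proof}
Write $\|u\|$ for the $\Lambda$-distance from $u$ to $1$. Let $X$ be the set of
vertices $u$ of $\Lambda$ such that, for some $j\ge1$, we have
$u\in v_0\pi(K_j)$ and $\Lang(P_j)$ contains a word of length at most
$\|u\|+2$.

If $z\in\Lang(P_j)$, soundness forces every $u\in v_0\pi(K_j)$ to equal
$\pi(z)^{-1}$. So each $j$ contributes at most one vertex, and $|X|\le k$. A
contributing $j$ is open. As the call is not anchored, $\Lang(P_j)$ misses $R$,
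and hence has no word of length at most $\rho+2$. Thus $\|u\|>\rho$ for every
$u\in X$.

Take any path in $\Lambda$ from $v_i$ to $1$, where $i\ge1$. Let
$[\seq P/\seq y]t_i$ follow it and then accept. Since $K_0=\emptyset$, some
$y_j$ comes to the head at a vertex $u$ of the path, and $u\in v_0\pi(K_j)$. If
the path has ended, then $\eps\in\Lang(P_j)$. Otherwise $P_j$ reads one letter
and becomes good at a neighbour of $u$. From there it accepts a word of length
at most $\|u\|+1$. In both cases $u\in X$.

By solidity, the connected set $\{v_1,\ldots,v_l\}$ has at most $\rho$ elements.
So each $v_i$ is within distance $\rho$ of $v_0$, and $v_0^{-1}v_i\in B$.
\end{proof}

Next we show that a search can recover the continuations discarded by
\textsc{Jump}. Let $M$ be an unmarked machine term of type $o$. We call $M$
\emph{traceable} if the following holds for every occurrence of a closure $K$ in
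$M$ outside return terms, and every mark $(\seq d,j)$ for $K$. There is a run
\[
\Rd:\ret_j(K,\seq d)\run{\eps}\Se:M^*
\]
such that $|M^*|=M$ and the given occurrence has the mark $(\seq d,j)$ in $M^*$.

\begin{lemma}\label{lem:trace}
\leavevmode
\begin{enumerate}
\item[(i)] $S$ is traceable, and every step other than \textsc{Start} and
\textsc{Hit} preserves traceability.
\item[(ii)] Let $\Call\,K\,\seq P$ be traceable and $\seq d=\sem{\seq P}$. If
$j$ is open in $\sem K$, then $P_j$ is traceable and
$\Rd:\ret_j(K,\seq d)\run{\eps}\Rd:P_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) $S$ contains no closure. Consider a step from $M$ to $M'$, and an occurrence
of a closure in $M'$ outside return terms. If the occurrence is new, then $M'$
is its site, and one \textsc{Start} step is the required run. Otherwise it is a
copy of an occurrence in $M$ outside return terms. Extend the run for that
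occurrence by the same step in search mode, using \textsc{Pass} for
\textsc{Read}. The step is enabled, because marks do not affect values, and the
copy inherits the mark.

(ii) $P_j$ is traceable by (i), applied to \textsc{Skip}. Take the run for the
displayed occurrence of $K$ and the mark $(\seq d,j)$, and extend it by
\textsc{Hit}.
\end{proof}

We now relate $\Gr$ to the machine. Let $\sqsubseteq$ be the least relation
between closed terms of $\Gr$ (possibly containing $\Omega$) and unmarked
machine terms of the same type such that:
\begin{enumerate}
\item[(R1)] $h\,\seq N\sqsubseteq h\,\seq N'$ if $N_i\sqsubseteq N_i'$ for all
$i$;
\item[(R2)] $\Omega\sqsubseteq M'$ for every $M':o$;
\item[(R3)] $M\sqsubseteq M'$ if $M\sqsubseteq M''$ for some traceable $M''$
with $\Rd:M'\run{\eps}\Rd:M''$ and $\sem{M''}=\sem{M'}$.
\end{enumerate}
By induction, $N\sqsubseteq N'$ implies $\sem N\le\sem{N'}$. As (R2) and (R3)
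concern only type $o$, the relation is preserved by application. Hence it is
preserved by substitution into a right-hand side.

\begin{lemma}\label{lem:follow}
The state $\Rd:S$ follows $\Lambda'$ from $1$.
\end{lemma}
\begin{proof}
Let $v$ be a vertex of $\Lambda'$. We call $(M,M',v)$ \emph{matched} if $M$ is
sound at $v$, $M'$ is traceable, and one of the following holds.
\begin{itemize}
\item \emph{Plain:} $M\sqsubseteq M'$.
\item \emph{Local:} There are $K$, $\seq P$, a word $c=a_1\cdots a_l$ and terms
$t_i$ as in Lemma~\ref{lem:loc}, with $v_l=v$. Taking $t_0=K\,\seq y$, we have
\[
M=[\seq P/\seq y]t_l,\qquad M'=\Loc_{\seq U,\pi(c)}\,\seq P',
\]
where $P_j\sqsubseteq P_j'$ and $U_j(\sem K)\subseteq U_j$ for all $j$.
\end{itemize}
We claim that the pairs $(\Rd:M',v)$ for which $(M,M',v)$ is matched for some
$M$ good at $v$ form a $\Lambda'$-simulation. They include $(\Rd:S,1)$.

Let $(M,M',v)$ be any matched triple, and let $M$ reach $M_0$ in $\ell$ silent
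steps. It suffices to prove the following two statements.
\begin{enumerate}
\item[(a)] If $M_0=\Te$, then $\Rd:M'\run{\eps}\Rd:\Te$.
\item[(b)] If $M_0=a\,M_1$, the edge $v\overset{a}{\to}v'$ is in $\Lambda'$, and
$M_1$ is good at $v'$, then $\Rd:M'\run{a}\Rd:M_2'$ for some matched
$(M_2,M_2',v')$ with $M_2$ good at $v'$.
\end{enumerate}
We use induction on $\ell$, treating plain triples before local ones for each
$\ell$. Traceability is maintained by Lemma~\ref{lem:trace}(i).

\emph{Plain triples.} We have $M\ne\Omega$. After finitely many of the silent
runs given by (R3), we may assume that $M\sqsubseteq M'$ holds by (R1). If the
common head is a terminal, then $\ell=0$ and the claim is immediate. If it is a
nonterminal other than $\Call$, we apply the same rule on both sides and use
the induction hypothesis.

It remains to consider $M=\Call\,K\,\seq P$ and $M'=\Call\,K'\,\seq P'$. The
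first step of $M$ leads to $K\,\seq P$.
\begin{itemize}
\item Suppose that $(\sem K,\sem{\seq P})$ is not anchored. The machine takes
\textsc{Local}. This gives a local triple with $c=\eps$, and the induction
hypothesis applies.
\item Suppose that it is anchored, and put $\seq d=\sem{\seq P'}$. By
monotonicity, the machine can take \textsc{Jump} to $K'{\downarrow}\seq d$. Put
$Q_j=P_j$ if $K_j\ne\emptyset$, and $Q_j=\Omega$ otherwise. The replaced
arguments never come to the head. So the rest of the given run carries over to
$K\,\seq Q$, with the same length and with soundness and goodness preserved.
Moreover, $Q_j\sqsubseteq\ret_j(K',\seq d)$. If $K_j\ne\emptyset$, this follows
from Lemma~\ref{lem:trace}(ii) and (R3), and otherwise from (R2). Hence
$K\,\seq Q\sqsubseteq K'{\downarrow}\seq d$, and the induction hypothesis
applies.
\end{itemize}

\emph{Local triples.} By Lemma~\ref{lem:loc}, $c\in R_{\pi(c)}$. Suppose that
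some $y_j$ comes to the head in the given run, possibly at its start or its end.
Then $c\in K_j$, so $\pi(c)\in U_j$ by \eqref{eq:test}. The machine steps to
$P_j'$. The triple $(P_j,P_j',v)$ is plain, and the remaining run has length at
most $\ell$, so we are done.

Otherwise the given run is an instance of a run of $t_l$. Since
$K_0=\emptyset$, it does not end in $\Te$. So $t_l\run{a}t_{l+1}$ with
$M_1=[\seq P/\seq y]t_{l+1}$. By Lemma~\ref{lem:loc}, $ca\in R$. Hence the
machine can read $a$ and reach $\Loc_{\seq U,\pi(ca)}\,\seq P'$. This term forms
a local triple with $M_1$ and $v'$.
\end{proof}

Theorem~\ref{th:tr} follows from Lemmas~\ref{lem:impl}, \ref{lem:sound}
and~\ref{lem:follow}. This completes the proof of Theorem~\ref{th:main}.

\section{Applications}
\label{sec:app}

Example~\ref{ex:nsa} and Theorem~\ref{th:main} remove limited erasing and
accessibility from the theorem of Gilman and Shapiro.

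\begin{corollary}
A finitely generated group whose word problem is accepted by a deterministic
nested stack automaton is virtually free. In particular, it is finitely
presented and accessible.
\end{corollary}

The theorem also determines which Cayley graphs unfold to higher-order trees.
Let $T_G$ be the full $\Sigma$-branching tree in which the node $w$ is marked
just if $\pi(w)=1$.

\begin{corollary}
$T_G$ is generated by a higher-order recursion scheme, safe or not, if and only
if $G$ is virtually free. In that case order 1 suffices.
\end{corollary}
\begin{proof}
Given a scheme for $T_G$, turn its two node constructors into nonterminals $F$
with the rules $F\,(x_b)_{b\in\Sigma}\to a\,x_a$ for $a\in\Sigma$. Give the
marked constructor one more rule, with right-hand side $\Te$. This is a
history-deterministic grammar for $\WP$. Conversely, a deterministic pushdown
automaton for $\WP$ generates $T_G$.
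\end{proof}

For example, no recursion scheme generates the tree of a closed surface group
of positive genus, of the lamplighter group, or of an infinite finitely
generated torsion group.

Finally, Salvati~\cite{Sal} showed that the word problem of $\mathbb{Z}^2$ is a
multiple context-free language, and therefore has a grammar of order~3. By
Theorem~\ref{th:main}, it has no history-deterministic grammar of any order.
Thus history-determinism cannot be omitted from Theorem~\ref{th:main}(iii).

\section{Related Work}
\label{sec:rel}

The closest result is that of Gilman and Shapiro~\cite{GS}. They also derive
small separators of the Cayley graph from a deterministic automaton, and they
use accessibility to pass to a one-ended subgroup. We pass instead, at each
order, to a subgroup that cuts of bounded size cannot split. The structure
trees that provide it are due to Dicks and Dunwoody~\cite{DD}.

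Kuske and Lohrey~\cite{KL} proved that a Cayley graph has a decidable monadic
second-order theory only if the group is virtually free. This covers automata
without collapse whose transition graph is isomorphic to the Cayley graph. It
does not give Theorem~\ref{th:main}, because an automaton for the word problem
may represent one group element by infinitely many configurations. Collapse is
also a real extension here, since it increases the power of deterministic
automata~\cite{Par20}.

Recent progress on nondeterministic devices concerns subclasses of the indexed
languages. Bishop et al.~\cite{BEEGL} showed that groups with EDT0L word problem
are torsion groups. Yuyama~\cite{Yu} showed that the word problem of
$\mathbb{Z}^3$ is not a well-nested multiple context-free language. Those
results restrict the storage and allow nondeterminism, whereas ours does the
opposite. History-determinism goes back to Henzinger and Piterman~\cite{HP}. It
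is strictly more expressive than determinism already for pushdown
automata~\cite{GJLZ}.

Two ideas in our translation are taken from Asada, Katsura and
Kobayashi~\cite{AKK}, who build on~\cite{AK}: decomposing procedures by their
exits, and passing versions of each argument with and without a search target.
Parys~\cite{Par21} gave a related order-decreasing transformation. Indexing
nonterminals by values in a finite model is a known technique~\cite{Had,SW}. The
translation of~\cite{AKK} applies to all disjunctive formulas, preserves their
meaning, and is polynomial for bounded types, but it introduces conjunctions.
Ours stays within word grammars by recomputing continuations. It may change the
language, and its soundness depends on cancellation in the group.

\section{Conclusion}
\label{sec:conc}

We have proved that deterministic and history-deterministic automata of every
order solve the same word problems as ordinary pushdown automata. The proof
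alternates between passing to a subgroup and lowering the order of a grammar.
The soundness of the translation holds for arbitrary nondeterministic grammars.
Its preservation of accepting runs rests on Lemma~\ref{lem:loc}, which needs one
configuration to follow every path back to the identity. A different argument is
therefore needed for unrestricted nested stack automata.

\end{document}
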